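\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\ho}{\mathring{h}}
\newcommand{\heat}{(\partial_t - \Delta)}

\title[Optimal pinching in hyperbolic space]{Optimal pinching in hyperbolic space in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lei and Xu proved that a closed submanifold of hyperbolic space, of any codimension, contracts to a round point under the mean curvature flow if it is everywhere more nearly umbilic than the geodesic tube with the same mean curvature. This hypothesis is optimal, but their theorem requires dimension at least $6$. We prove it in dimensions $4$ and $5$, so that it now holds in the same dimensions as its Euclidean counterpart, due to Andrews and Baker. The proof rests on a sharp Kato-type inequality for the direction of the trace-free second fundamental form. We obtain this from the orthogonal splitting which Lynch recently introduced to control the twisting of the principal normal.
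\end{abstract}

\maketitle

\noindent\textbf{AI usage statement.}
This manuscript was produced by Claude, an AI system, taking Lynch's paper \cite{Lynch} as its starting point. The proofs have not been checked by a human reader.

\section{Introduction}

A pinching theorem for the mean curvature flow says that a submanifold which is close enough to being umbilic must shrink to a round point. How close it needs to be is decided by the solutions which collapse onto a curve instead. In Euclidean space the relevant solution is the cylinder $\mathbb{S}^{n-1}\times\mathbb{R}$, on which $|A|^2 = \frac{1}{n-1}|H|^2$. Andrews and Baker \cite{AB} showed that for $n \geq 4$, and in any codimension, a closed submanifold with $|A|^2 < \frac{1}{n-1}|H|^2$ does contract to a round point.

In the hyperbolic space $\mathbb{H}^{n+m}$ of curvature $-1$ there is no scaling, and the cylinder is replaced by a one-parameter family. The tube of radius $\rho$ about a geodesic in $\mathbb{H}^{n+1}$ has principal curvatures $\lambda, \dots, \lambda, \lambda^{-1}$, where $\lambda = \coth\rho$. As $\rho$ varies, its mean curvature takes every value greater than $n$, and $|A|^2 = \alpha(|H|)$, where
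\[
\alpha(y) = -n + \frac{n}{2(n-1)}y^2 - \frac{n-2}{2(n-1)}\sqrt{y^4 - 4(n-1)y^2}.
\]
The best pinching condition one can hope for is therefore
\begin{equation}\label{optimal}
|H| > n \qquad \text{and} \qquad |A|^2 \leq \alpha(|H|).
\end{equation}

Liu--Xu--Ye--Zhao \cite{LXYZ} proved convergence to a round point for $n \geq 4$ under the stronger assumption $|A|^2 \leq \frac{1}{n-1}|H|^2 - 2$, which approaches \eqref{optimal} only as $|H| \to \infty$. Lei and Xu \cite{LX_hyperbolic} then reached the optimal function $\alpha$, in every codimension, for $n \geq 6$. This left open whether the optimal theorem is true in the two remaining dimensions of the Andrews--Baker theorem. We show that it is.

\begin{theorem}[Convergence]\label{main}
Let $n \geq 4$ and $m \geq 1$, and let $M_0$ be a closed connected $n$-dimensional immersed submanifold of $\mathbb{H}^{n+m}$ satisfying \eqref{optimal}. Then the mean curvature flow starting from $M_0$ converges to a round point in finite time.
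\end{theorem}

Here convergence to a round point means that the flow shrinks to a point and, after rescaling, converges smoothly to a round $n$-sphere in the tangent space at that point. If \eqref{optimal} holds with a uniform margin, the Ricci curvature has a positive lower bound (see Lemma~\ref{intrinsic}). Myers' theorem then gives the following consequence.

\begin{corollary}
For $n \geq 4$, a complete connected $n$-dimensional immersed submanifold of $\mathbb{H}^{n+m}$ with $|H| > n$ and $\sup\,(|A|^2 - \alpha(|H|)) < 0$ is diffeomorphic to $\mathbb{S}^n$.
\end{corollary}

Our proof treats all $n \geq 4$ at once and does not use \cite{LX_hyperbolic}. The new cases of Theorem~\ref{main} are $n \in \{4,5\}$ with $m \geq 2$. For $n = 2$ the statement is false, as a Veronese surface in a small geodesic sphere shows. We do not decide the case $n = 3$, where to our knowledge even the Euclidean statement is open.

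\subsection{The proof} The difficulty in low dimensions is to show that \eqref{optimal} is preserved. Writing $\nu = H/|H|$, the gradient terms in $\frac12\heat(\alpha(|H|) - |A|^2)$ are
\[
|\nabla A|^2 - \tfrac12\alpha''(|H|)\,|\nabla|H||^2 - \tfrac12\alpha'(|H|)\,|H|\,|\nabla\nu|^2.
\]
To give these a sign using Huisken's inequality $|\nabla A|^2 \geq \frac{3}{n+2}|\nabla H|^2$, one needs $\frac12\alpha'' \leq \frac{3}{n+2}$. But $\frac12\alpha''(n) = \frac{n}{(n-2)^2}$, and this exceeds $\frac{3}{n+2}$ for $3 \leq n \leq 5$.

We instead solve the pinching condition for $|H|$. It costs nothing to allow a real parameter $k \in (0, n/4]$. Define $\Phi_k : [0,\infty) \to [n,\infty)$ by
\begin{equation}\label{def Phi}
\Phi_k\bigg(\sqrt{\frac{k(n-k)}{n}}\,\big(\lambda - \lambda^{-1}\big)\bigg) = (n-k)\lambda + k\lambda^{-1}, \qquad \lambda \geq 1.
\end{equation}
Let $\Ao$ be the trace-free part of $A$. For integer $k$, the tubes about $\mathbb{H}^k \subset \mathbb{H}^{n+1}$ satisfy $|H| = \Phi_k(|\Ao|)$. Thus for $|H| > n$ the inequality $|A|^2 \leq \alpha(|H|)$ is equivalent to $\Phi_1(|\Ao|) \leq |H|$, and likewise with strict inequalities.

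\begin{theorem}[Pinching Estimate]\label{pinching}
Let $n \geq 4$ and $0 < k \leq n/4$. Let $M_t$ be a mean curvature flow of closed $n$-dimensional immersed submanifolds in a manifold of constant curvature $-1$. If $|H| > \Phi_k(|\Ao|)$ on $M_0$, then this remains true along the flow, and
\[
\max_{M_t}\frac{\Phi_k(|\Ao|)}{|H|}
\]
is nonincreasing in $t$.
\end{theorem}

Since $\Phi_k$ is convex and increasing, the only unfavourable gradient term in the evolution of this ratio is the twisting $|\nabla\nu|^2$. The price is that the whole Bochner term $|\nabla\Ao|^2$ is no longer available to absorb it. We only have $|\nabla\Ao|^2 - |\nabla|\Ao||^2$, which measures how the direction of $\Ao$ changes.

This is where we use the idea of Lynch \cite{Lynch}. Let $A^-$ be the part of $A$ orthogonal to $\nu$. Lynch bounded $\nabla\nu$ sharply in terms of $\nabla A^-$ by separating a component of the latter into a totally symmetric part and a remainder. The Codazzi equations determine the remainder, as well as the trace of the symmetric part, and the two pieces can then be estimated independently. We apply the same splitting to the derivative of $\Ao/|\Ao|$, and find that
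\begin{equation}\label{new Kato}
|\nabla\Ao|^2 - |\nabla|\Ao||^2 \geq \frac{2}{n+2}\bigg(\sqrt{\frac{n-1}{n}}\,|\nabla H| - |\nabla|\Ao||\bigg)^2
\end{equation}
at every non-umbilic point. At a maximum of the ratio in Theorem~\ref{pinching}, $\nabla|\Ao|$ is a known multiple of $\nabla|H|$. The right-hand side of \eqref{new Kato} controls $\nabla\nu$ as long as this multiple is less than $\sqrt{(n-1)/n}$. For $k = 1$ its supremum is $\frac{2}{n-2}\sqrt{(n-1)/n}$, so in dimension four we need the exact coefficients inside the square in \eqref{new Kato}.

\subsection{Structure} Section~\ref{sec prelim} contains the evolution equations and some elementary inequalities. In Section~\ref{sec evol} we derive a differential inequality for the pinching ratio and deal with its reaction terms. We prove \eqref{new Kato} in Section~\ref{sec grad}. Section~\ref{sec pinch} contains the proof of Theorem~\ref{pinching} and the analysis of equality, and Section~\ref{sec conv} the proof of convergence.

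\subsection{Applications} In a quotient of hyperbolic space the tubes can close up. They turn out to be the only exceptions to Theorem~\ref{main}.

\begin{theorem}\label{quotient}
Let $n \geq 4$, and let $M_0$ be a closed connected $n$-dimensional immersed submanifold of a complete manifold $N^{n+m}$ of constant curvature $-1$. If $M_0$ satisfies \eqref{optimal}, then either
\begin{enumerate}[\upshape(i)]
\item the mean curvature flow starting from $M_0$ converges to a round point in finite time; or
\item the universal cover of $M_0$ is immersed in $\mathbb{H}^{n+m}$ as a tube about a geodesic in a totally geodesic $\mathbb{H}^{n+1}$.
\end{enumerate}
\end{theorem}

Tubes about closed geodesics show that $\alpha$ cannot be increased at any value of $|H|$. Horospherical cross-sections of cusps show that $|H| > n$ cannot be relaxed to $|H| \geq n$.

The range $k \leq n/4$ in Theorem~\ref{pinching} is equivalent to $\frac{1}{n-k} \leq \frac{4}{3n}$, which is the full range of Euclidean pinching constants shown to be preserved in \cite{AB}. Together with Lemma~\ref{Phi}(ii), the theorem gives a uniform quadratic pinching estimate in this range.

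\begin{corollary}\label{uniform}
In the setting of Theorem~\ref{pinching}, let $P_0 < 1$ be the maximum of $\Phi_k(|\Ao|)/|H|$ on $M_0$. Then along the flow
\[
|A|^2 \leq c|H|^2, \qquad \text{where} \quad c = \frac1n + \frac{kP_0^2}{n(n-k)} < \frac{1}{n-k}.
\]
\end{corollary}

Hence the smooth blow-up limits of such a flow are uniformly pinched ancient solutions in Euclidean space, of the kind studied in \cite{LNZ, Ruatta}.

\subsection{Previous work} For hypersurfaces of hyperbolic space, convergence to a round point goes back to Huisken \cite{Huisken86}. Andrews--Chen \cite{AC} proved it assuming only positive Ricci curvature, which covers the strict form of \eqref{optimal} in codimension one. The function $\alpha$ has a counterpart in positive ambient curvature, which appears in the topological sphere theorem of Shiohama--Xu \cite{SX}. Flows in the sphere under related nonlinear conditions were studied by Lei--Xu \cite{LX_sphere}, who also asked for sharp convergence theorems in low dimensions, and by Pu \cite{Pu}. See \cite{LX_survey} for a survey.

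The use of the Codazzi equations to control $\nabla\nu$ was developed by Naff \cite{Naff} for his planarity estimate, and was made sharp in \cite{Lynch}. Other preserved pinching conditions in higher codimension have recently been found in \cite{Chow, NV}.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation} We consider $n$-dimensional immersed submanifolds $M$ of a space of constant curvature $K$. We take $K = -1$, except that $K = 0$ is needed for a blow-up limit in Section~\ref{sec conv}. The second fundamental form is $A$, its trace is $H$, and $\Ao = A - \frac1n Hg$. The components of $A$ in an orthonormal normal frame are symmetric matrices $A_\beta$. Where $H \neq 0$ we write $A = h\nu + A^-$ with $h = \langle A,\nu\rangle$, so that
\[
|\Ao|^2 = |\ho|^2 + |A^-|^2, \qquad |\nabla H|^2 = |\nabla|H||^2 + |H|^2|\nabla\nu|^2.
\]
Repeated tangential indices are summed in an orthonormal frame. By the Codazzi equations $\nabla A$ is totally symmetric, and hence
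\begin{equation}\label{div}
\nabla_i\Ao_{ij} = \frac{n-1}{n}\nabla_jH.
\end{equation}

\subsection{Evolution equations} Along the mean curvature flow we have (see \cite{AB, Baker})
\begin{align}
\tfrac12\heat|H|^2 &= |\langle A,H\rangle|^2 + nK|H|^2 - |\nabla H|^2, \label{evol H}\\
\tfrac12\heat|\Ao|^2 &= R_1 - \tfrac1n|\langle A,H\rangle|^2 - nK|\Ao|^2 - |\nabla\Ao|^2, \label{evol Ao}
\end{align}
where $R_1 = \sum_{\beta,\gamma}\big(\langle A_\beta,A_\gamma\rangle^2 + |[A_\beta,A_\gamma]|^2\big)$. Where $H \neq 0$ there is the algebraic inequality
\begin{equation}\label{R1}
R_1 \leq |h|^4 + 4|\ho|^2|A^-|^2 + 2|A^-|^4.
\end{equation}
This is due to Andrews--Baker \cite{AB}; a short proof is in \cite[Lemma~3.1]{Lynch}.

\subsection{Symmetric tensors} If $S$ is a totally symmetric $3$-tensor, possibly with values in the normal bundle, then
\begin{equation}\label{Huisken}
|S|^2 \geq \frac{3}{n+2}|\tr S|^2.
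\end{equation}
This is Huisken's inequality \cite{Huisken84}; see also \cite[Lemma~2.2]{Lynch}.

Each eigenvalue $\mu$ of a trace-free symmetric matrix $B$ is minus the sum of the others, so $\mu^2 \leq (n-1)(|B|^2 - \mu^2)$. Applying this to each normal component of $\Ao$ gives
\begin{equation}\label{trace-free}
|\Ao(v,\cdot)|^2 \leq \frac{n-1}{n}|\Ao|^2|v|^2
\end{equation}
for all tangent vectors $v$.

\subsection{The pinching function} Fix $n \geq 4$ and $0 < k \leq n/4$, and write $\Phi = \Phi_k$. With $b = \sqrt{k(n-k)/n}$, the definition \eqref{def Phi} reads
\[
\Phi(a) = \frac{n-2k}{2}\,\frac{a}{b} + \frac{n}{2}\sqrt{\frac{a^2}{b^2} + 4}.
\]
So $\Phi$ is smooth on $[0,\infty)$, with $\Phi(0) = n$, $\Phi'(0) > 0$ and $\Phi'' > 0$. For $a > 0$ we set
\[
\theta = \frac{a\Phi'(a)}{\Phi(a)}, \qquad \omega = \frac{\Phi(a)^2}{na^2}.
\]

\begin{lemma}\label{Phi}
For every $a > 0$:
\begin{enumerate}[\upshape(i)]
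\item $0 < \theta < 1$, and $\theta\,(a^2 + \frac1n\Phi^2 + n) = a^2 + \frac1n\Phi^2 - n$;
\item $\omega > (n-k)/k$;
\item $\theta(\omega - 2) > 1$;
\item $(n-1)\theta\omega - \theta^{-1} > 3n - 8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a = b(\lambda - \lambda^{-1})$ with $\lambda > 1$, and put
\[
x = \lambda^2, \qquad r = \frac{k}{n-k} \leq \frac13, \qquad v = \frac{x-r}{x+1}, \qquad w = \frac{x+r}{x-1}.
\]
Then $0 < v < 1 < w$, and $vw = \frac{x^2-r^2}{x^2-1} > 1$. We have
\[
a = \frac{b(x-1)}{\lambda}, \quad \frac{da}{d\lambda} = \frac{b(x+1)}{x}, \quad \Phi = \frac{(n-k)(x+r)}{\lambda}, \quad \frac{d\Phi}{d\lambda} = \frac{(n-k)(x-r)}{x},
\]
and therefore
\[
\theta = \frac{v}{w}, \qquad \omega = \frac{w^2}{r}.
\]
This gives $0 < \theta < 1$ and (ii). The identity in (i) follows from
\[
a^2 + \frac1n\Phi^2 \pm n = (n-k)x + \frac{k}{x} \pm n = \frac{(n-k)(x\pm1)(x\pm r)}{x}.
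\]
Since $\omega \geq 3w^2 > w^2 + 2$, we get $\theta(\omega - 2) > vw > 1$, which is (iii). Finally,
\[
(n-1)\theta\omega - \theta^{-1} \geq 3(n-1)vw - \frac{w}{v} = 3(n-4)vw + w(3v-1)\Big(3 + \frac1v\Big).
\]
Because $3r \leq 1$,
\[
w(3v-1) = \frac{x+r}{x-1}\cdot\frac{2x-3r-1}{x+1} \geq \frac{2(x+r)}{x+1} > 1.
\]
Hence $(n-1)\theta\omega - \theta^{-1} > 3(n-4) + 4$, which is (iv).
\end{proof}

\subsection{Pinching and intrinsic curvature} We need two known consequences of the Gauss equation. The first is the Ricci estimate of \cite{SX}, and the second rests on an inequality of B.-Y.~Chen \cite{Chen}.

\begin{lemma}\label{intrinsic}
\begin{enumerate}[\upshape(i)]
\item If $K = -1$ and \eqref{optimal} holds, then $\Ric \geq \frac{n-1}{n}\big(\alpha(|H|) - |A|^2\big)g$.
\item If $K = 0$, every eigenvalue of the curvature operator is at least $\frac12\big(\frac{1}{n-1}|H|^2 - |A|^2\big)$.
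\end{enumerate}
\end{lemma}
\begin{proof}
For a unit vector $v$, the Gauss equation with $K = -1$ gives
\[
\Ric(v,v) = -(n-1) + \frac{n-1}{n^2}|H|^2 + \frac{n-2}{n}\langle H,\Ao(v,v)\rangle - |\Ao(v,\cdot)|^2.
\]
By \eqref{trace-free} this is at least $q(d)$, where $d = \sqrt{(n-1)/n}\,|\Ao|$ and
\[
q(d) = \Big(\frac1n|H| - d\Big)\Big(\frac{n-1}{n}|H| + d\Big) - (n-1).
\]
Write $|H| = (n-1)\lambda + \lambda^{-1}$ with $\lambda > 1$, and let $d_0 = \frac{n-1}{n}(\lambda - \lambda^{-1})$. Then $q(d_0) = 0$ and $d_0^2 - d^2 = \frac{n-1}{n}(\alpha(|H|) - |A|^2) \geq 0$. As $q(d) + d^2$ is decreasing in $d$, we obtain $q(d) \geq d_0^2 - d^2$. This proves (i).

If $K = 0$ the curvature operator is $\sum_\beta\Lambda^2A_\beta$. If $A_\beta$ has eigenvalues $\mu_i$, then $\Lambda^2A_\beta$ has eigenvalues $\mu_i\mu_j$ with $i < j$. Treating $\mu_i + \mu_j$ as a single term in the Cauchy--Schwarz inequality, we find $(\tr A_\beta)^2 \leq (n-1)(|A_\beta|^2 + 2\mu_i\mu_j)$. This bounds $\Lambda^2A_\beta$ from below, and summing over $\beta$ proves (ii).
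\end{proof}

\section{Evolution of the pinching quantity}\label{sec evol}

We begin by putting \eqref{evol H} and \eqref{evol Ao} in a form which isolates the contribution of $A^-$.

\begin{lemma}\label{evol norms}
Where $H \neq 0$ we have
\begin{align*}
\heat|H| &= |H|\big(|A|^2 + nK - |A^-|^2 - |\nabla\nu|^2\big),\\
\tfrac12\heat|\Ao|^2 &\leq |\Ao|^2\big(|A|^2 - nK\big) - |A^-|^2\big(\tfrac1n|H|^2 - 2|\Ao|^2\big) - |\nabla\Ao|^2.
\end{align*}
\end{lemma}
\begin{proof}
The first line follows from \eqref{evol H}, since $|\langle A,H\rangle|^2 = |H|^2|h|^2$ and $|h|^2 = |A|^2 - |A^-|^2$. For the second, let $s = |A^-|^2$. By \eqref{R1},
\begin{align*}
R_1 - \tfrac1n|H|^2|h|^2 &\leq (|A|^2 - s)(|\Ao|^2 - s) + 4(|\Ao|^2 - s)s + 2s^2\\
&= |A|^2|\Ao|^2 - s\big(|A|^2 - 3|\Ao|^2\big) - s^2.
\end{align*}
We drop the last term, use $|A|^2 = |\Ao|^2 + \frac1n|H|^2$, and substitute in \eqref{evol Ao}.
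\end{proof}

From now on $K = -1$ unless stated otherwise, and $\Phi$, $\Phi''$, $\theta$ and $\omega$ are evaluated at $a = |\Ao|$. We define
\[
P = \frac{\Phi}{|H|}, \qquad X = \nabla\log(\Phi|H|).
\]
The function $P$ is continuous where $H \neq 0$. Where also $\Ao \neq 0$, both $P$ and $X$ are smooth, and
\begin{equation}\label{identities}
\frac{|H|^2}{n|\Ao|^2} = \frac{\omega}{P^2}, \qquad |\nabla\log\Phi|^2 - |\nabla\log|H||^2 = \langle X,\nabla\log P\rangle.
\end{equation}

\begin{proposition}\label{evol P}
Where $H \neq 0$ and $\Ao \neq 0$ we have
\[
\heat\log P \leq R + G + \langle X,\nabla\log P\rangle,
\]
with
\begin{align*}
R &= -\frac{1-\theta}{n}|H|^2(1-P^2) - \Theta|A^-|^2, \qquad \Theta = \theta\Big(\frac{\omega}{P^2} - 2\Big) - 1,\\
G &= |\nabla\nu|^2 - \frac{\theta}{|\Ao|^2}\big(|\nabla\Ao|^2 - |\nabla|\Ao||^2\big) - \frac{\Phi''}{\Phi}|\nabla|\Ao||^2.
\end{align*}
If $P \leq 1$ then $\Theta > 0$ and $R \leq 0$.
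\end{proposition}
\begin{proof}
By the chain rule,
\[
\frac{\heat\Phi}{\Phi} = \frac{\theta}{|\Ao|^2}\Big(\tfrac12\heat|\Ao|^2 + |\nabla|\Ao||^2\Big) - \frac{\Phi''}{\Phi}|\nabla|\Ao||^2.
\]
Any positive function $f$ satisfies $\heat\log f = f^{-1}\heat f + |\nabla\log f|^2$. So Lemma~\ref{evol norms} and \eqref{identities} give
\[
\heat\log P \leq \theta(|A|^2 + n) - (|A|^2 - n) - \Theta|A^-|^2 + G + \langle X,\nabla\log P\rangle.
\]
Now $|A|^2 = |\Ao|^2 + \frac1n\Phi^2 + \frac1n|H|^2(1-P^2)$. By Lemma~\ref{Phi}(i), the first two terms on the right therefore sum to $-\frac{1-\theta}{n}|H|^2(1-P^2)$. The last assertion follows from parts (i) and (iii) of that lemma.
\end{proof}

\section{Estimates for gradient terms}\label{sec grad}

We must show that the second term in $G$ outweighs the first. For this we prove \eqref{new Kato}, following the scheme of \cite[Proposition~4.1]{Lynch}.

\begin{proposition}\label{Kato}
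On a submanifold of dimension $n \geq 2$ in a space of constant curvature, at any point where $\Ao \neq 0$,
\[
|\nabla\Ao|^2 - |\nabla|\Ao||^2 \geq \frac{2}{n+2}\bigg(\sqrt{\frac{n-1}{n}}\,|\nabla H| - |\nabla|\Ao||\bigg)^2.
\]
\end{proposition}
\begin{proof}
Let $E = \Ao/|\Ao|$ and $\xi = \nabla|\Ao|$, and define
\[
D_{ijl} = \nabla_i\Ao_{jl} - \xi_iE_{jl}.
\]
Since $\xi_i = \langle\nabla_i\Ao,E\rangle$, the left-hand side of the claim is $|D|^2$. We introduce the normal-valued one-forms
\[
V_l = \xi_iE_{il}, \qquad Y_l = \frac{n-1}{n}\nabla_lH - V_l.
\]
The tensor $D$ is symmetric and trace-free in its last two indices, and $D_{iil} = Y_l$ by \eqref{div}.

For a tensor $W$ which is symmetric in its last two indices, let $W^s_{ijl} = \frac13(W_{ijl} + W_{jli} + W_{lij})$ be its totally symmetric part. This is an orthogonal projection, and
\begin{equation}\label{defect}
|W - W^s|^2 = \frac23\big(|W|^2 - \langle W_{ijl},W_{jil}\rangle\big).
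\end{equation}
We estimate the two terms in $|D|^2 = |D^s|^2 + |D - D^s|^2$ separately.

The trace of $D^s$ is $\frac23Y$, so \eqref{Huisken} gives
\[
|D^s|^2 \geq \frac{4}{3(n+2)}|Y|^2.
\]

For the other term, write $D = \nabla A - W$ with $W_{ijl} = \xi_iE_{jl} + \frac1n\nabla_iH\,g_{jl}$. Because $\nabla A$ is totally symmetric, $D - D^s = -(W - W^s)$. As $E$ is trace-free and has unit length,
\[
|W|^2 = |\xi|^2 + \frac1n|\nabla H|^2, \qquad \langle W_{ijl},W_{jil}\rangle = |V|^2 + \frac2n\langle V,\nabla H\rangle + \frac{1}{n^2}|\nabla H|^2.
\]
Inserting these into \eqref{defect} and completing the square, we get
\[
|D - D^s|^2 = \frac23\Big(|\xi|^2 - \frac{n}{n-1}|V|^2\Big) + \frac{2}{3(n-1)}|Y|^2.
\]
Adding the two contributions,
\[
|D|^2 \geq \frac23\Big(|\xi|^2 - \frac{n}{n-1}|V|^2\Big) + \frac{2n}{(n+2)(n-1)}|Y|^2.
\]

Now set $y = \sqrt{n/(n-1)}\,|V|$ and $z = \sqrt{(n-1)/n}\,|\nabla H|$. Then $y \leq |\xi|$ by \eqref{trace-free}, and $\frac{n}{n-1}|Y|^2 \geq (z-y)^2$ by the triangle inequality. Since $\frac23 \geq \frac{2}{n+2}$, we conclude that
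\[
\frac{n+2}{2}|D|^2 \geq |\xi|^2 - y^2 + (z-y)^2 = |\xi|^2 - 2yz + z^2 \geq (z - |\xi|)^2. \qedhere
\]
\end{proof}

\begin{remark}
Both sides vanish on the product of a plane curve with $\mathbb{R}^{n-1}$, so the ratio of the coefficients inside the square is forced. The constant $\frac{2}{n+2}$ is attained at a point of pure twisting, by which we mean that $A^- = 0$, $\langle\nabla A,\nu\rangle = 0$, and $\nabla A$ is a nonzero tensor giving equality in \eqref{Huisken}. At such a point $\nabla|\Ao| = 0$, and both sides equal $\frac{2(n-1)}{n(n+2)}|\nabla H|^2$. These points occur, since the symmetric tensors $A$ and $\nabla A$ can be prescribed freely at one point.
\end{remark}

The square in Proposition~\ref{Kato} does not control $\nabla\nu$ on its own, but it does so modulo the gradient of $P$.

\begin{corollary}\label{gradient}
Where $H \neq 0$ and $\Ao \neq 0$ we have
\[
G \leq -(\Lambda - 1)|\nabla\nu|^2 - \frac{\Phi''}{\Phi}|\nabla|\Ao||^2 + \Lambda\langle X,\nabla\log P\rangle,
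\]
with
\[
\Lambda = \frac{2}{n+2}\Big(\frac{(n-1)\theta\omega}{P^2} - \frac1\theta\Big).
\]
If $P \leq 1$ then $\Lambda > \frac43$.
\end{corollary}
\begin{proof}
Let
\[
\mu = \sqrt{\frac{n-1}{n}}\,\frac{|H|}{|\Ao|}, \qquad p = \frac{|\nabla H|}{|H|}, \qquad q = |\nabla\log\Phi| = \theta\,\frac{|\nabla|\Ao||}{|\Ao|}.
\]
By Proposition~\ref{Kato},
\[
\frac{n+2}{2}\cdot\frac{|\nabla\Ao|^2 - |\nabla|\Ao||^2}{|\Ao|^2} \geq \Big(\mu p - \frac{q}{\theta}\Big)^2 = \Big(\mu^2 - \frac{1}{\theta^2}\Big)(p^2 - q^2) + \Big(\mu q - \frac{p}{\theta}\Big)^2.
\]
From \eqref{identities} and $p^2 = |\nabla\log|H||^2 + |\nabla\nu|^2$ we obtain
\[
\mu^2 = \frac{(n-1)\omega}{P^2}, \qquad p^2 - q^2 = |\nabla\nu|^2 - \langle X,\nabla\log P\rangle.
\]
Dropping the last square, we arrive at
\[
\frac{\theta}{|\Ao|^2}\big(|\nabla\Ao|^2 - |\nabla|\Ao||^2\big) \geq \Lambda\big(|\nabla\nu|^2 - \langle X,\nabla\log P\rangle\big),
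\]
which is the bound on $G$. If $P \leq 1$, then Lemma~\ref{Phi}(iv) and $n \geq 4$ give $\Lambda > \frac{2(3n-8)}{n+2} \geq \frac43$.
\end{proof}

\section{Proof of the pinching estimate}\label{sec pinch}

Proposition~\ref{evol P} and Corollary~\ref{gradient} show that, where $H \neq 0$ and $\Ao \neq 0$,
\begin{equation}\label{master}
\begin{aligned}
\heat\log P &\leq (1+\Lambda)\langle X,\nabla\log P\rangle - \frac{1-\theta}{n}|H|^2(1-P^2)\\
&\qquad - \Theta|A^-|^2 - (\Lambda-1)|\nabla\nu|^2 - \frac{\Phi''}{\Phi}|\nabla|\Ao||^2,
\end{aligned}
\end{equation}
and that $\Theta$ and $\Lambda - 1$ are positive where $P \leq 1$. At umbilic points $P$ need not be differentiable, and we argue directly.

\begin{proof}[Proof of Theorem~\ref{pinching}]
Suppose first that $|H| > \Phi$ on $M\times[t_1,t_2]$. Let $\varepsilon > 0$, and assume that $\log P - \varepsilon t$ attains its maximum over this set at a point $(x_0,t_0)$ with $t_0 > t_1$.

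If $\Ao \neq 0$ at $(x_0,t_0)$, then $\nabla\log P = 0$ and $\heat\log P \geq \varepsilon$ there. This contradicts \eqref{master}.

Suppose instead that $\Ao = 0$ at $(x_0,t_0)$. The smooth function $\log(n/|H|) - \varepsilon t$ lies below $\log P - \varepsilon t$ and agrees with it at $(x_0,t_0)$, so it also has a maximum there. Hence at this point
\[
\nabla|H| = 0, \qquad \heat|H| < 0.
\]
At time $t_0$, with $d$ denoting the distance from $x_0$, the convexity of $\Phi$ gives
\[
n + \Phi'(0)|\Ao| \leq \Phi(|\Ao|) \leq P(x_0,t_0)\,|H| = n + O(d^2).
\]
Since $\Phi'(0) > 0$, it follows that $\nabla\Ao = 0$ at $(x_0,t_0)$. Then $\nabla H = 0$ by \eqref{div}, and in particular $\nabla\nu = 0$. Lemma~\ref{evol norms} now gives $\heat|H| = |H|(\frac1n|H|^2 - n) > 0$, which is again a contradiction.

Letting $\varepsilon \to 0$, we see that $\max P$ is nonincreasing for as long as $|H| > \Phi$. During this time $|H| \geq \Phi/P_0$, where $P_0 = \max_{M_0}P < 1$. As $\Phi \geq n$, there can be no first time at which $|H| = \Phi$ at some point.
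\end{proof}

To allow equality in \eqref{optimal} we use the strong maximum principle.

\begin{proposition}\label{strong}
Let $M_0$ be as in Theorem~\ref{quotient}, and take $k = 1$. Then either $|H| > \Phi$ everywhere on $M_\delta$ for some $\delta > 0$, or alternative {\upshape(ii)} of that theorem holds.
\end{proposition}
\begin{proof}
On $M_0$ we have $P \leq 1$. At points of $M_0$ with $P = 1$ we have $\Ao \neq 0$, because $|H| > n$, and so $\Theta > 0$ and $\Lambda > 1$. By compactness we can choose $\delta \in (0,1)$ such that $|H| > n$ on $M\times[0,\delta]$, and such that $\Ao \neq 0$, $\Theta > 0$ and $\Lambda > 1$ on the compact set
\[
\Omega = \{(x,t) \in M\times[0,\delta] : P(x,t) \geq 1-\delta\}.
\]
By \eqref{master}, the function $f = \log P$ satisfies
\[
\heat f \leq (1+\Lambda)\langle X,\nabla f\rangle + \zeta f \quad \text{on } \Omega, \qquad \zeta = \frac{1-\theta}{n}|H|^2\,\frac{P^2-1}{\log P}.
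\]
Here $\zeta$ extends continuously across $\{P = 1\}$, so the coefficients are bounded. The set $\Omega$ is a neighbourhood of $\{f \geq 0\}$ in $M\times[0,\delta]$, and the weak maximum principle gives $f \leq 0$. Since $M$ is connected, the strong maximum principle shows that either $f < 0$ on $M_\delta$, or $f$ vanishes on all of $M\times[0,\delta]$.

In the second case \eqref{master} forces $A^- = 0$, $\nabla\nu = 0$ and $\nabla|\Ao| = 0$. Proposition~\ref{evol P} then reduces to $0 \leq -\theta|\nabla\Ao|^2/|\Ao|^2$. With \eqref{div} we conclude that $A = h\nu$ on $M_0$, where both $h$ and $\nu$ are parallel.

The Ricci identity and the Gauss equation now show that the eigenvalues $\kappa_i$ of $h$ satisfy $(\kappa_i - \kappa_j)(\kappa_i\kappa_j - 1) = 0$. As $\ho \neq 0$ and $\tr h > 0$, they take exactly two constant values $\lambda > 1$ and $\lambda^{-1}$. If the latter has multiplicity $\ell$, then $|\Ao|^2 = \frac{\ell(n-\ell)}{n}(\lambda - \lambda^{-1})^2$, and
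\[
|H| = (n-\ell)\lambda + \ell\lambda^{-1} \leq (n-1)\lambda + \lambda^{-1} = \Phi\Big(\sqrt{\tfrac{n-1}{n}}\,(\lambda - \lambda^{-1})\Big) \leq \Phi(|\Ao|).
\]
Since $P = 1$ we must have $\ell = 1$. The first normal bundle is a parallel line bundle, so by Erbacher's theorem \cite{Erbacher} the universal cover of $M_0$ is immersed in a totally geodesic $\mathbb{H}^{n+1}$. By Cartan's classification \cite{Cartan}, a complete hypersurface of $\mathbb{H}^{n+1}$ with constant principal curvatures $\lambda,\dots,\lambda,\lambda^{-1}$ is a tube about a geodesic.
\end{proof}

\section{Convergence}\label{sec conv}

We show that the flow eventually satisfies the hypothesis of Liu--Xu--Ye--Zhao. The two results we quote are as follows.

\begin{theorem}[{\cite{LXYZ}}]\label{LXYZ}
Let $n \geq 4$. If a closed connected $n$-dimensional immersed submanifold of $\mathbb{H}^{n+m}$ satisfies $|A|^2 \leq \frac{1}{n-1}|H|^2 - 2$, then its mean curvature flow converges to a round point in finite time.
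\end{theorem}

\begin{theorem}[{\cite{NW}}]\label{NW}
A complete connected Riemannian manifold of dimension at least $3$ is compact if it has bounded curvature, its scalar curvature is positive, and its curvature operator is bounded below by a fixed positive multiple of the scalar curvature.
\end{theorem}

The idea of using such a theorem to show that a pinched blow-up limit is compact goes back to Hamilton \cite{Hamilton}; compare \cite{LN} in higher codimension.

\begin{proof}[Proof of Theorems~\ref{main} and \ref{quotient}]
Tubes in $\mathbb{H}^{n+m}$ are noncompact, so Theorem~\ref{main} is a special case of Theorem~\ref{quotient}. By Proposition~\ref{strong}, after shifting time we may assume that $|H| > \Phi_1(|\Ao|)$ on $M_0$. Then $M_0$ has positive Ricci curvature by Lemma~\ref{intrinsic}(i), so $\pi_1(M)$ is finite. As $\pi_1(N)$ is torsion-free, the flow lifts to $\mathbb{H}^{n+m}$, and we may assume that $N = \mathbb{H}^{n+m}$.

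Let $[0,T)$ be the maximal interval of existence. If $\rho$ is the distance from a fixed point of $\mathbb{H}^{n+m}$, then $\heat\cosh\rho = -n\cosh\rho$. Thus $1 \leq \cosh\rho \leq Ce^{-nt}$, and $T$ is finite. It follows that $|A|$ is unbounded as $t \to T$. By Corollary~\ref{uniform} there is an $\varepsilon > 0$ such that
\begin{equation}\label{Q}
Q := \frac{1}{n-1}|H|^2 - |A|^2 \geq \varepsilon|H|^2 \qquad \text{on } M\times[0,T).
\end{equation}
We can therefore choose points $(x_j,t_j)$ with $t_j \to T$ and
\[
L_j := |H|(x_j,t_j) = \max_{M\times[0,t_j]}|H| \to \infty.
\]

Rescale the flow parabolically by $L_j$ about $(x_j,t_j)$. The rescaled ambient spaces converge to $\mathbb{R}^{n+m}$, and the rescaled flows have $|A| \leq |H| \leq 1$ for $t \leq 0$. We apply the standard derivative estimates and the compactness theorem for pointed immersed flows (see \cite{Baker, CH}). A subsequence converges smoothly to a complete connected flow $M^\infty_t$ in $\mathbb{R}^{n+m}$, defined for $t \leq 0$. The limit has bounded curvature, satisfies \eqref{Q}, and has $|H| = 1$ at the base point at time $0$.

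We claim that $\heat Q \geq 0$ on the limit. Where $H \neq 0$, we write $Q = \frac{1}{n(n-1)}|H|^2 - |\Ao|^2$ and use Lemma~\ref{evol norms} with $K = 0$ to get
\[
\tfrac12\heat Q \geq \big(|A|^2 + 2|A^-|^2\big)Q + \frac{n-4}{n(n-1)}|H|^2|A^-|^2 + |\nabla A|^2 - \frac{1}{n-1}|\nabla H|^2.
\]
This is nonnegative by \eqref{Huisken}. Where $H = 0$ we have $A = 0$ by \eqref{Q}, so only the gradient terms in \eqref{evol H} and \eqref{evol Ao} remain, and \eqref{Huisken} applies again. This proves the claim.

Since $Q$ is nonnegative, and positive at the base point, the strong maximum principle gives $Q > 0$ on all of $M^\infty_0$. The scalar curvature $|H|^2 - |A|^2$ of $M_0^\infty$ is then positive and at most $|H|^2$. By Lemma~\ref{intrinsic}(ii) and \eqref{Q}, the curvature operator is at least $\frac{\varepsilon}{2}|H|^2$. So $M_0^\infty$ is compact by Theorem~\ref{NW}.

As $M$ is connected, the whole of the rescaled submanifold $M_{t_j}$ is close to $M^\infty_0$ for large $j$ in the subsequence. Because $|H|$ has a positive minimum on $M^\infty_0$, we deduce that $\min_{M_{t_j}}|H| \to \infty$. Then \eqref{Q} shows that $Q \geq 2$ on $M_{t_j}$ for large $j$. Theorem~\ref{LXYZ}, applied to $M_{t_j}$, shows that the flow converges to a round point.
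\end{proof}

\end{document}
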